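# The Strict Core of Hedonic Games with 𝒲-Preferences and Ties

Claude

*Autonomous unpublished manuscript*

**Abstract.** In a hedonic game with 𝒲-preferences, each agent judges a coalition by its least preferred member. We settle the complexity of the strict core of these games when rankings contain ties: a partition in the strict core can be found, or shown not to exist, in polynomial time. The algorithm resembles the peak set method that Schlotter and Mendoza-Cadena developed for housing markets, and it accommodates forbidden pairs and forced coalitions. It also finds strongly stable matchings in non-bipartite markets with ties and with capacities or linear matroid constraints. By contrast, the strict core becomes NP-hard if agents use the best member of a coalition as a secondary criterion.

## 1 Introduction

A hedonic game consists of agents who are to be divided into coalitions, each agent caring only about its own coalition. As there are exponentially many coalitions, preferences over them are usually derived from preferences over individuals. One of the basic ordinal models, due to Cechlárová and Romero-Medina [6], is that of *𝒲-preferences*: a coalition is exactly as good as its worst member.

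A partition is in the *core* if no coalition is preferred by all of its members to their current coalitions. It is in the *strict core* if no coalition is weakly preferred by all of its members and strictly by at least one. For 𝒲-preferences without ties, both existence problems are polynomial-time solvable [4, 26]. With ties, Cechlárová and Hajduková proved in 2004 that the problem for the core is NP-complete [4].

This leaves the strict core with ties. The corresponding entry is empty in the classification of Peters and Elkind [26, Table 1], who note that their reduction for the core does not carry over to the strict core. The entry for *𝒲ℬ-preferences*, where the best member serves as a secondary criterion, is also empty. To our knowledge both cases have remained open. We settle them here.

**Motivation.** Worst-member preferences describe teams that move at the pace of their slowest member. Such assessments are often coarse, so ties are common. The strict core is the natural solution concept when an indifferent agent can be persuaded to join a deviation.

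The same kind of deviation defines *strong stability* in matching markets. Here a similar gap exists. Algorithms are known for non-bipartite markets in which everyone takes one partner, and for bipartite markets with capacities or matroid constraints. We know of none for non-bipartite markets with capacities, that is, for the Stable Fixtures problem with ties.

**Our contribution and organization.** Section 2 fixes the notation. In Section 3.1 we show why neither roommates algorithms nor algorithms for housing markets apply directly. Section 3.2 introduces a fractional relaxation and proves that, if the strict core is non-empty, then the utilities of *every* fractional solution are realized in it.

Sections 4.1 and 4.2 give a polynomial-time algorithm for the relaxation, and hence for the strict core (Theorem 4.6). Section 4.3 adds forced coalitions and utility bounds. In Section 4.4 we reduce strong stability in arbitrary graphs with matroid constraints to a problem without preferences. This gives polynomial-time algorithms for capacities and for linear matroids.

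Section 5 presents structural properties of the strict core and the hardness result for 𝒲ℬ-preferences, and Section 6 concludes. A star (⋆) means that the proof is in the appendix.

**Related work.** The closest results are those of Cechlárová and Hajduková [4] and the algorithms for strongly stable roommates by Scott [30], Kunysz [23] and Kamiyama [21]. Table 1 gives an overview.

*Table 1: Complexity of the existence problems. The last three rows concern strongly stable matchings in arbitrary graphs.*

| Problem | No ties | Ties |
|---|---|---|
| Core, 𝒲 | in P [4] | NP-hard [4] |
| Strict core, 𝒲 | in P [4, 26] | **in P, Thm. 4.6** |
| Strict core, 𝒲ℬ | in P [5, 26] | **NP-hard, Thm. 5.3** |
| One partner each | in P [16] | in P [23, 30] |
| Capacities | in P [3, 18] | **in P, Cor. 4.9** |
| Linear matroids | in P [14] | **in P, Cor. 4.9** |

Our proofs parallel one line of work and draw on three more.

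First, the plan of the algorithm resembles that of Schlotter and Mendoza-Cadena [28], who extended the work of Quint and Wako [27] on the strong core of housing markets to partial orders. A solution there has a *peak set* of agents who receive undominated houses. This set cannot be read off the input. They repeatedly discard agents that fail a matching test, and prove two things: no member of a peak set is ever discarded, and it is safe to commit to whatever survives. Lemmas 4.3 and 4.4 are our counterparts of these statements.

Second, strong stability in bipartite markets is well understood [7, 17, 20, 22]. Pruning along a critical set goes back to Irving [17], and Kamiyama [20] used minimal minimizers for this purpose with matroids. Lemmas 3.5 and 3.6 are fractional versions of arguments behind the lattice theorems of Fleiner [13] and Manlove [25].

Third, several ideas come from the roommates problem without ties. These are passing to a bipartite double cover [10], the median structure of solutions [12], and the invariance of odd cycles [31]. Committing to a value once propagation succeeds is the method of Even, Itai and Shamir for 2-SAT [11].

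Fourth, Aziz, Brandt and Harrenstein [1] used clique packings to find Pareto optimal partitions under 𝒲-preferences. Single-agent deviations in these games are studied in [2].

## 2 Preliminaries

We write $[0,R]=\{0,\dots,R\}$. The symbols $\vee$ and $\wedge$ denote the coordinatewise maximum and minimum of vectors. We abbreviate $\{h:t(h)>s(h)\}$ as $\{t>s\}$, and similarly for other conditions. We let $x(S)=\sum_{h\in S}x(h)$. The vector $\mathrm{mix}_S(x,y)$ agrees with $x$ on $S$ and with $y$ elsewhere.

**Games with 𝒲-preferences.** Let $N$ be a set of $n$ agents. The ranking of agent $i$ is given by integers $v_i(j)\le n$ for $j\in N$, with $v_i(i)=0$. Its utility for a coalition $S\ni i$ is $\min_{j\in S\setminus\{i\}}v_i(j)$, or $0$ if $S=\{i\}$. A coalition *weakly blocks* a partition if it gives each of its members at least their current utility, and one of them more. The *strict core* consists of the partitions of $N$ that no coalition weakly blocks.

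The *acceptability graph* $(N,E)$ joins distinct agents $i,j$ if $v_i(j)\ge0$ and $v_j(i)\ge 0$. An instance may declare some edges *forbidden*. A *solution* is a partition in the strict core in which no coalition contains a forbidden pair. Forbidden pairs may still occur in blocking coalitions.

**Matroids.** We refer to [29] for the standard facts used below. Matroids are given by independence oracles. Let $M$ be a matroid of rank $r$ on a set $H$. For $t\in\mathbb Z^H$, let
$$M^t=\bigoplus_k\,\bigl(M|\{t\ge k\}\bigr)/\{t>k\}.$$
The bases of $M^t$ are the bases of $M$ of maximum $t$-weight. Equivalently, they are the bases $Y$ such that $Y\cap\{t\ge k\}$ spans $\{t\ge k\}$ in $M$ for every $k$. We write $\rho^t$ for the rank function of $M^t$, and $B(t)$ for the convex hull of the incidence vectors of its bases.

**Theorem 2.1 (Edmonds; see [29, Chs. 41 and 45]).** *Consider two matroids on $H$ with rank functions $\rho_1,\rho_2$.*

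*(a) The maximum size of a common independent set is $\min_{D\subseteq H}\bigl(\rho_1(H\setminus D)+\rho_2(D)\bigr)$. An inclusion-wise minimal minimizer can be found in polynomial time.*

*(b) If the two base polytopes intersect, then the matroids have a common base.*

**Packings.** We need one further algorithm.

**Theorem 2.2 ([8, 15]).** *In polynomial time one can partition the vertices of a graph into edges and triangles, or decide that this is impossible.*

## 3 Characterizing the strict core

We first describe solutions in terms of their utility vectors. We then determine which utility vectors occur.

### 3.1 Why Known Approaches Do Not Apply

Let $u\in[0,n]^N$. An edge $ij\in E$ *blocks* $u$ if $v_i(j)\ge u_i$ and $v_j(i)\ge u_j$, with at least one inequality strict. Let $G_u$ be the graph on $N$ formed by the non-forbidden edges for which both are equalities. A *$u$-partition* is a partition of $N$ into cliques of $G_u$ in which only agents with $u_i=0$ may be alone.

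**Lemma 3.1.** *A partition $\Pi$ is a solution with utility vector $u$ if and only if $u\ge0$, no edge blocks $u$, and $\Pi$ is a $u$-partition.*

*Proof.* Let $\Pi$ be a solution. No singleton or pair weakly blocks it, so $u\ge0$ and no edge blocks $u$. If $i$ and $j$ share a coalition, then $v_i(j)\ge u_i\ge0$ and $v_j(i)\ge u_j\ge 0$. So $ij$ is an edge, and since it does not block $u$, it belongs to $G_u$.

Conversely, a $u$-partition has utility vector $u$ and separates all forbidden pairs. Suppose that $S$ weakly blocks it and $i\in S$ gains. Then $S\ne\{i\}$ because $u_i\ge 0$. For any other $j\in S$ we have $v_i(j)>u_i$ and $v_j(i)\ge u_j$, so $ij$ is an edge that blocks $u$. ∎

Without ties, $G_u$ has maximum degree at most one, and solutions are stable roommates matchings. With ties this fails.

**Example 3.2.** Let three agents value each other at $1$. Every partition into pairs and singletons is weakly blocked by a pair, so there is no strongly stable matching. Yet the grand coalition is in the strict core.

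In a housing market, no agent prefers one strong core allocation to another, and some set of agents can be given undominated houses and removed [28]. Neither property holds here.

**Example 3.3.** Let $N=\mathbb Z_n$ with $n\ge3$. Set $v_i(i+1)=2$ and $v_i(i-1)=1$, and let $i$ value all remaining agents at $-1$. For $n=4$ there are two solutions, with utility vectors $(2,1,2,1)$ and $(1,2,1,2)$. No coalition gives all of its members their best utility.

### 3.2 A Characterization Through Fractional Solutions

We define the relaxation in a form that also covers the markets of Section 4.4. A *paired system* consists of

- a matroid $M$ on a non-empty set $H$,
- an involution $h\mapsto\bar h$ of $H$, possibly with fixed points,
- values $v\in[0,R]^H$, where $R\ge1$, and
- a set $F\subseteq H$ of forbidden elements, closed under the involution.

We write $\bar S=\{\bar h:h\in S\}$ for sets and $\bar x(h)=x(\bar h)$ for vectors.

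Let $a,b\in[0,R]^H$. An element $h$ *blocks* $(a,b)$ if $v(h)\ge a(h)$ and $v(\bar h)\ge b(\bar h)$, with at least one inequality strict. It is *tight* if both are equalities and $h\notin F$. The set of tight elements is $T(a,b)$.

**Definition 3.4.** The pair $(a,b)$ is *consistent* if no element blocks it and there is a *witness* $x$ with
$$x\in B(a),\qquad \bar x\in B(b),\qquad \operatorname{supp}x\subseteq T(a,b).$$
A vector $t$ is *stable* if $(t,t)$ is consistent. A *fractional solution* $(t,x)$ is a stable vector together with a witness satisfying $x=\bar x$.

Two observations follow directly.

- **(O1)** If $(a,b)$ is consistent with witness $x$, then $(b,a)$ is consistent with witness $\bar x$.
- **(O2)** An element that does not block $(a,b)$ does not block after entries of $a$ or $b$ are increased.

By (O1), every stable vector belongs to a fractional solution, since a witness $x$ can be replaced by $(x+\bar x)/2$.

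**The system of a game.** Let $H=\{(i,j): ij\in E\text{ or }i=j\}$, with $\overline{(i,j)}=(j,i)$, $v(i,j)=v_i(j)$ and $R=n$. The set $F$ contains both orientations of each forbidden edge. Let $H_i$ be the set of elements with first coordinate $i$. The bases of $M$ are the sets with exactly one element in each $H_i$.

For $u\in[0,n]^N$ put $\hat u(i,j)=u_i$. Then $B(\hat u)$ consists of all $x\ge0$ with $x(H_i)=1$ for every $i$. By Lemma 3.1, a solution $\Pi$ with utility vector $u$ gives a fractional solution $(\hat u,y^\Pi)$. Here $y^\Pi(i,j)=1/(|S|-1)$ for distinct members $i,j$ of a coalition $S\in\Pi$, and $y^\Pi(i,i)=1$ if $i$ is alone. All other entries are zero.

**Remark 1.** Let $(t,x)$ be any fractional solution of this system, and put $u_i=\max_{h\in H_i}t(h)$. Since $x\in B(t)$, we have $t=\hat u$ on $\operatorname{supp}x$. Together with (O2), this shows that $\hat u$ is stable.

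The next three lemmas hold for all paired systems.

**Lemma 3.5 (⋆).** *Let $t,s\in\mathbb Z^H$, $x\in B(t)$, $y\in B(s)$ and $P=\{t>s\}$. Then $x(P)\ge y(P)$. If equality holds, then $\mathrm{mix}_P(x,y)\in B(t\vee s)$ and $\mathrm{mix}_P(y,x)\in B(t\wedge s)$.*

**Lemma 3.6.** *Let $(a,b)$ and $(a',b')$ be consistent with witnesses $x$ and $x'$. Put $P=\{a>a'\}$ and $Q=\{b<b'\}$. Then*

*(a) $x(P)=x'(P)$ and $x(\bar Q)=x'(\bar Q)$;*

*(b) for $h\in\operatorname{supp}x\cup\operatorname{supp}x'$, we have $h\in P$ if and only if $\bar h\in Q$;*

*(c) the pairs $(a\vee a',\,b\wedge b')$ and $(a\wedge a',\,b\vee b')$ are consistent.*

*Proof.* Let $h\in P\cap\operatorname{supp}x$. Then $v(h)=a(h)>a'(h)$. As $h$ does not block $(a',b')$, we get $b(\bar h)=v(\bar h)<b'(\bar h)$, so $h\in\bar Q$.

Let $h\in\bar Q\cap\operatorname{supp}x'$. Then $v(\bar h)=b'(\bar h)>b(\bar h)$. As $h$ does not block $(a,b)$, we get $a'(h)=v(h)<a(h)$, so $h\in P$.

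These two facts give the first and third inequalities in
$$x(P)\le x(\bar Q)\le x'(\bar Q)\le x'(P)\le x(P).$$
The second and fourth are Lemma 3.5 for $(t,s)=(b',b)$ and $(t,s)=(a,a')$. So all four are equalities, which proves (a) and (b).

Let $z=\mathrm{mix}_P(x,x')$. By (b), $\bar z=\mathrm{mix}_Q(\bar x,\bar x')$. Lemma 3.5 and (a) give $z\in B(a\vee a')$ and $\bar z\in B(b\wedge b')$. For $h\in H$, consider the two numbers
$$\bigl((a\vee a')(h),\ (b\wedge b')(\bar h)\bigr).$$
They are coordinatewise at least $(a(h),b(\bar h))$ or at least $(a'(h),b'(\bar h))$, so $h$ does not block. If $z(h)>0$, then by (b) they equal the former when $h\in P$ and the latter when $h\notin P$, so $h$ is tight. Hence $(a\vee a',b\wedge b')$ is consistent. Applying this to $(b,a)$ and $(b',a')$ and using (O1) gives the other pair. ∎

**Lemma 3.7 (⋆).** *Let $(t,x)$ and $(s,y)$ be fractional solutions. Then there is a fractional solution $(t,z)$ such that $z=y$ on $\{t=s\}$ and all other entries of $z$ are $0$ or $1$.*

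In particular, if one stable vector has a symmetric integral witness, then they all do. For games we obtain the following.

**Theorem 3.8.** *Suppose that an instance has a solution. Then $u\in[0,n]^N$ is the utility vector of a solution if and only if $\hat u$ is stable. In that case some solution with utility vector $u$ has no coalition of more than three agents.*

*Proof.* Necessity was shown above. Let $\hat u$ be stable, and let $\Pi$ be any solution, with utility vector $u'$. Apply Lemma 3.6(b) to $(\hat u,\hat u)$ and $(\hat u',\hat u')$, for both $(i,j)$ and $(j,i)$. This gives
$$\operatorname{sign}(u_i-u'_i)=-\operatorname{sign}(u_j-u'_j)\quad\text{whenever }y^\Pi(i,j)>0.\tag{1}$$
Hence $N_0=\{i:u_i=u'_i\}$ is a union of coalitions of $\Pi$.

Lemma 3.7 gives a fractional solution $(\hat u,z)$ that agrees with $y^\Pi$ on $H_i$ for $i\in N_0$ and is integral elsewhere. As $z=\bar z$, it partitions $N\setminus N_0$ into edges of $G_u$ and singletons $\{i\}$ with $u_i=0$. Adding the coalitions of $\Pi$ inside $N_0$ yields a $u$-partition, which is a solution by Lemma 3.1. Finally, any clique of more than three agents can be split into edges and triangles. ∎

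## 4 Finding a partition in the strict core

We now solve the following problem.

> **Strict Core with Forbidden Pairs (SCFP)**
>
> **Input:** A game with 𝒲-preferences, possibly with ties, and a set of forbidden pairs.
>
> **Task:** Find a solution, or report that there is none.

By Theorem 3.8, it suffices to find one stable vector and test it. We search for it in a *box*, meaning a pair $(a,b)$ of vectors in $[0,R]^H$ with $b\le a$. The box *contains* $s$ if $b\le s\le a$. Example 3.3 shows that we cannot remove agents who get their best utility, so we define peak sets relative to the current box.

**Definition 4.1.** The *peak set* of a stable vector $s$ contained in $(a,b)$ is $\{s=a\}$.

As in [28], the peak set is unknown, but a failed matching test will reveal elements that lie outside it.

### 4.1 Algorithm for Stable Vectors

For a box $(a,b)$ and $D\subseteq H$, define
$$g_{a,b}(D)=\rho^a(H\setminus D)+\rho^b\bigl(\overline{D\cap T(a,b)}\bigr).$$

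**Procedure Prune$(a,b)$**

1. If $b(h)>a(h)$ for some $h$, then fail.
2. If some $h$ blocks $(a,b)$, increase $b(\bar h)$ by one and go to step 1.
3. Find an inclusion-wise minimal minimizer $D$ of $g_{a,b}$.
4. If $D=\emptyset$, return $(a,b)$.
5. Decrease $a(h)$ by one for all $h\in D$ and go to step 1.

**Algorithm SV** (input: a paired system and a box $(a,b)$)

1. For each $h\in H$ in turn:
   - For each integer $\theta$ with $b(h)\le\theta\le a(h)$, run Prune on a copy of $(a,b)$ in which $a(h)$ and $b(h)$ are set to $\theta$.
   - If all these runs fail, reject. Otherwise replace $(a,b)$ by the output of any successful run.
2. Return $a$.

**Description of Algorithm SV.** Step 3 of Prune is the matching test. The map $D\mapsto\rho^b(\overline{D\cap T(a,b)})$ is a matroid rank function, and $g_{a,b}(\emptyset)=r$. If $D=\emptyset$, then Theorem 2.1(a) gives a base $Y\subseteq T(a,b)$ of $M^a$ such that $\bar Y$ is a base of $M^b$. Hence every box returned by Prune is consistent. The outer loop shrinks the box to a point and never revises a choice. The next example shows that consistency of a box alone does not decide the problem.

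**Example 4.2.** In Example 3.3, the box $a\equiv2$, $b\equiv1$ is consistent for every $n$. A witness is the incidence vector of $\{(i,i+1):i\in N\}$. For odd $n$, however, no $\hat u$ is stable. The edges of $G_u$ are disjoint, so some agent $j$ must have $u_j=0$, and then the edge between $j-1$ and $j$ blocks $u$. By Remark 1 there is no stable vector at all.

### 4.2 Correctness of Algorithm SV

The first step is to show that step 5 never touches a peak set.

**Lemma 4.3.** *If the input box of Prune contains a stable vector $s$, then $b\le s\le a$ holds throughout the run. In particular, the run does not fail.*

*Proof.* Assume $b\le s\le a$ before a step. Let $A=\{s=a\}$ be the peak set, let $L=\{s=b\}$, and let $(s,y)$ be a fractional solution.

Suppose that $h$ blocks $(a,b)$. If $\bar h\in L$, then $h$ also blocks $(s,s)$, which is impossible. So $s(\bar h)>b(\bar h)$, and step 2 preserves the inequalities.

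Now suppose that no element blocks $(a,b)$, and write $T=T(a,b)$. We must prove $D\cap A=\emptyset$. We begin with two facts about tight elements.

(i) *If $h\in A\cap\operatorname{supp}y$, then $h\in T$ and $\bar h\in L$.* We have $h\notin F$, $v(h)=s(h)=a(h)$ and $v(\bar h)=s(\bar h)\ge b(\bar h)$. The last inequality is an equality because $h$ does not block $(a,b)$.

(ii) *If $h\in T$ and $\bar h\in L$, then $h\in A$.* We have $v(\bar h)=b(\bar h)=s(\bar h)$ and $v(h)=a(h)\ge s(h)$. The last inequality is an equality because $h$ does not block $(s,s)$.

Next, let $Y$ be any base of $M^s$.

(iii) *$Y\cap A$ spans $A$ in $M^a$.* Let $h\in A$ and $k=a(h)=s(h)$. In $M$, the set $Y\cap\{s\ge k\}$ spans $h$. Since $s\le a$, this set lies in $\{a>k\}\cup(Y\cap A\cap\{a=k\})$. So $Y\cap A\cap\{a=k\}$ spans $h$ in the $k$-th summand of $M^a$.

(iv) *$Y\cap L$ is independent in $M^b/(H\setminus L)$.* The $k$-th summand of this matroid is $(M|\{b\ge k\})/C_k$, where $C_k=\{b>k\}\cup(\{b=k\}\setminus L)$. Note that $C_k\subseteq\{s>k\}$. The set $Y\cap L\cap\{b=k\}$ lies in $Y\cap\{s=k\}$. It is therefore independent in $M/\{s>k\}$, and hence in $M/C_k$.

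We now compare $g_{a,b}(D\setminus A)$ with $g_{a,b}(D)$. By submodularity and (iii),
$$\rho^a\bigl(H\setminus(D\setminus A)\bigr)-\rho^a(H\setminus D)\le\rho^a(A)-\rho^a(A\setminus D)\le|Y\cap A\cap D|.\tag{2}$$
Let $J=D\cap A\cap\operatorname{supp}y$ and $K=(D\setminus A)\cap T$. By (i), $J\subseteq D\cap T$ and $\bar J\subseteq L$. By (ii), $\bar K\subseteq H\setminus L$. Monotonicity, submodularity and (iv) give
$$\rho^b(\overline{D\cap T})-\rho^b(\bar K)\ \ge\ \rho^b\bigl(\bar J\cup(H\setminus L)\bigr)-\rho^b(H\setminus L)\ \ge\ |Y\cap\bar J|.\tag{3}$$
Write $y$ as a convex combination of bases $Y$ of $M^s$, and average (2) and (3). The right-hand sides become $y(J)$ and $y(\bar J)$, which are equal because $y=\bar y$. Hence $g_{a,b}(D\setminus A)\le g_{a,b}(D)$. As $D$ is a minimal minimizer, $D\cap A=\emptyset$. ∎

The second step is to show that any successful run may be kept.

**Lemma 4.4.** *If the system has a stable vector, then every consistent box contains one.*

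*Proof.* Let $s$ be stable and let $(a,b)$ be a consistent box. By Lemma 3.6(c), $(a\wedge s,\,b\vee s)$ is consistent. By (O1), so is $(b,a)$. Applying Lemma 3.6(c) to these two pairs shows that
$$\bigl((a\wedge s)\vee b,\ (b\vee s)\wedge a\bigr)$$
is consistent. Since $b\le a$, its two components are equal and lie between $b$ and $a$. ∎

**Theorem 4.5.** *Algorithm SV returns a stable vector in the input box if there is one, and rejects otherwise. It runs in time polynomial in $|H|$ and $R$.*

*Proof.* The boxes kept by the algorithm are nested, and $a(h)=b(h)$ holds once $h$ has been processed. If the algorithm does not reject, the last box is consistent and has $a=b$. So the output is a stable vector in the input box.

Suppose that the current box contains a stable vector $s$. By Lemma 4.3, the run with $\theta=s(h)$ succeeds. By Lemma 4.4, the next box contains a stable vector, whichever successful run is chosen. By induction, the algorithm does not reject.

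Prune is called at most $|H|(R+1)$ times. Steps 2 and 5 decrease $\sum_h(a(h)-b(h))$, so each call performs at most $|H|R+1$ of them. Step 3 takes polynomial time by Theorem 2.1(a). ∎

**Theorem 4.6.** *SCFP can be solved in polynomial time. In particular, non-emptiness of the strict core under 𝒲-preferences with ties is decidable in polynomial time.*

*Proof.* Run Algorithm SV on the system of the game, with $a\equiv n$ and $b\equiv0$. If it rejects, there is no solution. Otherwise Remark 1 gives a stable vector $\hat u$. By Theorem 3.8 and Lemma 3.1, a solution exists if and only if there is a $u$-partition into sets of size at most three, and any such partition is a solution.

For each agent $i$ with $u_i=0$, add two new vertices to $G_u$, adjacent only to each other and to $i$. A partition of the resulting graph into edges and triangles must cover these two vertices together, with or without $i$. Such partitions therefore correspond to the required $u$-partitions, and Theorem 2.2 applies. ∎

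### 4.3 Extension to Forced Coalitions and Utility Bounds

**Corollary 4.7.** *SCFP remains polynomial-time solvable if the solution must contain given disjoint coalitions and must give each agent a utility in a prescribed interval.*

*Proof.* Intersect each interval with $[0,n]$. A forced coalition determines the utilities of its members, so intersect their intervals with these values as well. Reject if an interval becomes empty. Otherwise run Algorithm SV on the box that assigns the interval of $i$ to every element of $H_i$. If it does not reject, the vector $u$ from Remark 1 respects all intervals.

Suppose that a suitable solution $\Pi$ exists. Then the algorithm does not reject. In the proof of Theorem 3.8, all forced coalitions lie in $N_0$, so the $u$-partition built there contains them. It thus suffices to check that the forced coalitions are cliques of $G_u$, and to partition the other agents as in Theorem 4.6. ∎

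### 4.4 Extension to Capacities and Matroid Constraints

A *market* is a loopless multigraph $(N,E)$ in which each agent $i$ has a loopless matroid $M_i$ on its set $\delta(i)$ of incident edges, and values $v_i:\delta(i)\to\{1,\dots,|E|\}$. A set $X\subseteq E$ is a *matching* if each $X_i=X\cap\delta(i)$ is independent in $M_i$. It is a *factor* if each $X_i$ is a base of $M_i$. Capacities correspond to uniform matroids.

Agent $i$ *weakly accepts* $e\in\delta(i)\setminus X$ if $X_i+e$ is independent, or if $X_i-f+e$ is independent for some $f\in X_i$ with $v_i(f)\le v_i(e)$. *Strict* acceptance is defined in the same way with $v_i(f)<v_i(e)$. As in [20], a matching is *strongly stable* if no edge outside it is weakly accepted by both endpoints and strictly by at least one.

**Theorem 4.8 (⋆).** *Given a market and a set of forbidden edges, finding a strongly stable matching without forbidden edges reduces in polynomial time to finding a factor in a single market whose matroids are minors of the $M_i$.*

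Minors of uniform matroids are uniform, and for these a factor is a subgraph with prescribed degrees. Such a subgraph can be found in polynomial time [29, Ch. 33]. For linear matroids, finding a factor is a linear matroid parity problem, which is also polynomial-time solvable [24], [29, Ch. 43].

**Corollary 4.9.** *In an arbitrary graph with ties and forbidden edges, a strongly stable matching can be found, or shown not to exist, in polynomial time if*

*(a) each agent has a capacity, or*

*(b) all matroids are given by matrices over $\mathbb Q$ or over one fixed finite field.*

The factor problem cannot be avoided. If all values are equal, then every edge outside $X$ is weakly accepted by both endpoints, so the strongly stable matchings are exactly the factors. For every minor-closed class of matroids, the two problems are therefore polynomially equivalent.

For unrestricted matroids they contain the parity base problem. To see this, give the matroid to a central agent, and join the two edges of each pair by a third edge between two new agents of capacity one. That problem needs exponentially many oracle calls [19, 24].

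## 5 Properties of the strict core

The strict core need not determine the agents' utilities, as Example 3.3 shows. We now describe how they can vary, and then show that a small change in the preferences destroys tractability.

**Agents with a fixed utility.** Only agents who are always in a pair can prefer one solution to another.

**Proposition 5.1.** *If an agent is alone, or in a coalition of size at least three, in some solution, then it has the same utility in all solutions.*

*Proof.* Apply (1) to that solution $\Pi$ and the utility vector $u$ of any other solution. The agent lies on a loop or a triangle in the support of $y^\Pi$. In both cases its sign equals its own negative. ∎

**Compromises between solutions.** Any three solutions have a median.

**Proposition 5.2.** *The coordinatewise median of the utility vectors of three solutions is the utility vector of a solution.*

*Proof.* Let $t_1,t_2,t_3$ be the corresponding stable vectors. By Lemma 3.6(c), the pair with components $\bigvee_{k<l}(t_k\wedge t_l)$ and $\bigwedge_{k<l}(t_k\vee t_l)$ is consistent. Both components equal the median, so Theorem 3.8 applies. ∎

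**The effect of a secondary criterion.** Under 𝒲ℬ-preferences [5], the utility of $i$ for $S$ is the pair consisting of the minimum and the maximum of $v_i$ on $S\setminus\{i\}$. It is $(0,0)$ if $S=\{i\}$. Pairs are compared lexicographically.

**Theorem 5.3 (⋆).** *Under 𝒲ℬ-preferences with ties, deciding whether the strict core is non-empty is NP-hard, even if agents value each other only at $-1$, $1$ or $2$.*

## 6 Conclusion

With ties, the strict core is tractable for 𝒲-preferences and NP-hard for 𝒲ℬ-preferences. The algorithm separates the preferences from the packing problem. Pruning that preserves peak sets finds a stable vector, and one packing computation then decides the instance. The same separation settles strong stability in non-bipartite markets with capacities or linear matroid constraints.

We have not optimized the running time. Can the $O(nm)$ bound for strongly stable roommates with $n$ agents and $m$ edges [23] be matched for 𝒲-preferences or for capacities? It would also be useful to know which other secondary criteria keep the strict core tractable.

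## A Additional material for Section 3

### A.1 Proof of Lemma 3.5

First let $x$ and $y$ be the incidence vectors of bases $X$ of $M^t$ and $Y$ of $M^s$. For injective $w:H\to\mathbb R$, the unique base of maximum weight is the greedy base $\mathrm{gr}(w)$. It contains $h$ if and only if $\{w>w(h)\}$ does not span $h$. Hence, for injective $w\le w'$,
$$w(h)=w'(h)\ \text{ and }\ h\in\mathrm{gr}(w')\quad\Longrightarrow\quad h\in\mathrm{gr}(w).\tag{4}$$

Choose injective $\varepsilon,\varepsilon':H\to[0,\tfrac12)$ such that $\varepsilon$ is larger on $X$ than outside $X$, and $\varepsilon'$ is larger on $Y$ than outside $Y$. Put $t'=t+\varepsilon$ and $s'=s+\tfrac12+\varepsilon'$. Then all $2|H|$ values are distinct, $\mathrm{gr}(t')=X$, $\mathrm{gr}(s')=Y$, and $\{t'>s'\}=P$. By (4),
$$\mathrm{gr}(t'\vee s')\subseteq(X\cap P)\cup(Y\setminus P),\qquad \mathrm{gr}(t'\wedge s')\supseteq(Y\cap P)\cup(X\setminus P).$$
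All bases have size $r$, so the first inclusion gives $|X\cap P|\ge|Y\cap P|$. If equality holds, both inclusions are equalities. The integer parts of $t'\vee s'$ and $t'\wedge s'$ are $t\vee s$ and $t\wedge s$. The two greedy bases are therefore bases of $M^{t\vee s}$ and $M^{t\wedge s}$, respectively.

In general, write $x=\sum\lambda_X\mathbf 1_X$ and $y=\sum\mu_Y\mathbf 1_Y$ as convex combinations with positive coefficients. Averaging over the pairs $(X,Y)$ with weights $\lambda_X\mu_Y$ gives $x(P)\ge y(P)$. If equality holds, it holds for every pair, and averaging the mixed bases gives the two memberships. ∎

### A.2 Proof of Lemma 3.7

Let $P=\{t>s\}$, $Q=\{t<s\}$ and $Z=\{t=s\}$. Since $x=\bar x$ and $y=\bar y$, Lemma 3.6 gives $x(P)=y(P)$ and $x(Q)=y(Q)$. It also shows that, on the supports of $x$ and $y$, the involution exchanges $P$ with $Q$ and preserves $Z$.

By Lemma 3.5, $y'=\mathrm{mix}_P(x,y)$ lies in $B(t\vee s)$. We have $\{t\vee s>t\}=Q$ and $y'(Q)=x(Q)$. A second application of Lemma 3.5 shows that $w=\mathrm{mix}_Q(x,y')$ lies in $B(t)$. The vector $w$ equals $x$ on $P\cup Q$ and $y$ on $Z$. It remains to round it on $P\cup Q$.

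By Lemma 3.5, every base $X$ of $M^t$ satisfies
$$|X\cap Q|\le y(Q)=w(Q)\qquad\text{and}\qquad|X\cap P|\ge y(P)=w(P).$$
Hence $w(Q)=\rho^t(Q)$ and $w(Q\cup Z)=\rho^t(Q\cup Z)$. The face of $B(t)$ defined by these two equations is the product of the base polytopes of
$$M_Q=M^t|Q,\qquad M_Z=\bigl(M^t|(Q\cup Z)\bigr)/Q,\qquad M_P=M^t/(Q\cup Z).$$

Let $S=P\cap\operatorname{supp}x$, so that $\bar S=Q\cap\operatorname{supp}x$. As $w$ lies in the face, $S$ spans $M_P$ and $\bar S$ spans $M_Q$. Identify $\bar S$ with $S$ through the involution. Since $x=\bar x$, the restriction of $x$ to $S$ lies in the base polytopes of both $M_P|S$ and $M_Q|\bar S$. By Theorem 2.1(b), there is a base $I\subseteq S$ of $M_P$ such that $\bar I$ is a base of $M_Q$.

Let $z$ equal $y$ on $Z$ and the incidence vector of $I\cup\bar I$ on $P\cup Q$. Then $z$ lies in the same face of $B(t)$, and $z=\bar z$. The elements of $I\cup\bar I$ lie in $\operatorname{supp}x\subseteq T(t,t)$. An element $h\in Z\cap\operatorname{supp}y$ lies in $T(s,s)$ and has $\bar h\in Z$, so it lies in $T(t,t)$ as well. Thus $(t,z)$ is a fractional solution. ∎

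## B Additional material for Section 4

### B.1 Proof of Theorem 4.8

Assume $E\ne\emptyset$, and call a strongly stable matching without forbidden edges a *solution*. We build a paired system with $R=|E|$.

For each agent $i$ and $e\in\delta(i)$, it has a *real* element $(i,e)$ of value $v_i(e)$ and a *dummy* $(i,e)^\circ$ of value $0$. Let $M_i^\circ$ be the copy of $M_i$ on the real elements of $i$, with each dummy added parallel to its real element. Let $M=\bigoplus_iM_i^\circ$. The involution exchanges the two real elements of each edge and fixes the dummies. The set $F$ consists of the real elements of forbidden edges.

For a base $Y=\bar Y$ of $M$, let $X(Y)$ be the matching formed by the edges whose real elements lie in $Y$.

**Claim 1.** *The solutions are exactly the sets $X(Y)$ for which $(t,\mathbf 1_Y)$ is a fractional solution for some $t$.*

*Claim proof.* For a base $Y=\bar Y$, let $\tau(h)$ be the largest $k\in[0,R]$ such that $Y\cap\{v\ge k\}$ spans $h$. For $h\in Y$ we have $\tau(h)=v(h)$. For $h\notin Y$, $\tau(h)$ is the least value of an element other than $h$ on the fundamental circuit of $h$.

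Let $X=X(Y)$ and $h=(i,e)$ with $e\notin X$. The fundamental circuit of $h$ contains a dummy if and only if $X_i+e$ is independent. Hence $i$ weakly accepts $e$ if and only if $v(h)\ge\tau(h)$, and strictly accepts it if and only if $v(h)>\tau(h)$. Dummies and elements of $Y$ never block $(\tau,\tau)$. So $X$ is strongly stable if and only if no element blocks $(\tau,\tau)$.

Given a solution, extend its real elements by dummies to a base $Y$. The set $Y\cap\{\tau\ge k\}=Y\cap\{v\ge k\}$ spans $\{\tau\ge k\}$ for each $k$. Thus $Y$ is a base of $M^\tau$, and $(\tau,\mathbf 1_Y)$ is a fractional solution.

Conversely, let $(t,\mathbf 1_Y)$ be a fractional solution. Then $Y\cap F=\emptyset$ and $t=v$ on $Y$. So $Y\cap\{v\ge k\}$ spans $\{t\ge k\}$ for each $k$, which gives $t\le\tau$. By (O2), no element blocks $(\tau,\tau)$, and $X(Y)$ is a solution. ◁

Run Algorithm SV with $a\equiv R$ and $b\equiv0$. If it rejects, there is no solution by Claim 1. Otherwise let $t$ be its output. By Claim 1 and Lemma 3.7, a solution exists if and only if $T(t,t)$ contains a base $Y=\bar Y$ of $M^t$. In that case $X(Y)$ is a solution.

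Let $T'$ consist of those $h\in T(t,t)$ for which neither $h$ nor $\bar h$ is a loop of $M^t$. Every base $Y$ as above lies in $T'$. So does the support of any symmetric witness for $t$, and therefore $T'$ spans $M^t$. We thus seek a base $Y=\bar Y$ of $M^t|T'$.

This matroid is a direct sum of matroids $M_{i,k}$, where $M_{i,k}$ is defined on the elements $h\in T'$ of agent $i$ with $t(h)=k$. Since $t=v$ on $T'$, the summands with $k=0$ contain only dummies, and their bases can be chosen freely.

For $k\ge1$, the matroid $M_{i,k}$ contains only real elements and has no loops. Let $C$ be the set of edges $e\in\delta(i)$ such that $(i,e)$ or $(i,e)^\circ$ lies in $\{t>k\}$. No edge of $C$ has its real element in $M_{i,k}$, as that element would be a loop. Hence $M_{i,k}$ is a restriction of $M_i/C$.

Form a market with an agent $(i,k)$ and matroid $M_{i,k}$ for each $i\in N$ and $1\le k\le R$. Each edge $e=ij$ whose real elements lie in $T'$ joins $(i,v_i(e))$ to $(j,v_j(e))$. The factors of this market are exactly the sets $X(Y)$ that we seek. ∎

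## C Additional material for Section 5

### C.1 Proof of Theorem 5.3

It is NP-complete to decide whether the vertices of a tripartite graph $\Gamma$ with given classes $V_0,V_1,V_2$ can be partitioned into triangles; see [9]. We create an agent for each vertex $i$, and two *pendant* agents $p_i,p_i'$.

For each edge $ij$ with $i\in V_k$ and $j\in V_{k+1}$ (indices modulo 3), set $v_i(j)=2$ and $v_j(i)=1$. A vertex and each of its pendants value each other at $1$. All other values between distinct agents are $-1$.

A coalition gives every member at least $(0,0)$ only if it is a clique of the acceptability graph. There are three kinds of cliques:

1. a single pendant, which has utility $(0,0)$;
2. a triangle of $\Gamma$, in which every member has utility $(1,2)$;
3. a single vertex or a pair, in which some vertex of $\Gamma$ has utility at most $(1,1)$.

Suppose that $\Gamma$ has a partition into triangles, and leave all pendants alone. A weakly blocking coalition must be a clique. Cliques of the first two kinds improve nobody, and those of the third kind harm some member. So this partition is in the strict core.

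Conversely, every coalition of a partition in the strict core is a clique. Hence for each vertex $i$, at least one of $p_i,p_i'$ is alone. If $i$ had utility at most $(1,1)$, it would form a weakly blocking pair with that pendant. So no coalition is of the third kind, and the vertices of $\Gamma$ are partitioned into triangles. ∎
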